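\documentclass{article}

\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OP}{O_{\mathbb{P}}}

\title{A Short Proof of the First-Order Asymptotics of Supercritical Branching Populations under Power Law Mutation Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cell population grows from a single ancestor through divisions, deaths and mutations on a finite directed graph, with mutation probabilities that decay as powers of a parameter $n$. When no trait grows faster than the wild type, Brouard determined the first-order asymptotics of every mutant subpopulation, uniformly on the $\log(n)$ time scale and at the random times when the population reaches a power of $n$. We give a short, self-contained proof of the whole theorem. Once each subpopulation is divided by its own order of magnitude, the process solves a linear equation with martingale noise whose matrix is asymptotically triangular. A first-moment bound and one pathwise comparison then handle the wild-type, neutral and deleterious traits together. The population is never decomposed along walks, and cycles need no separate argument. The proof also sharpens the bound just before the emergence time of a neutral trait, where a factor $\sqrt{\log(n)}$ becomes $\log\log(n)$.
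\end{abstract}
\textbf{MSC2020 subject classifications:} 60J80, 60J27, 60F99, 92D25.

\section{Introduction and presentation of the model}
\label{sec:intro}

Let $(V,E)$ be a finite directed graph without self-loops, in which every vertex can be reached from a distinguished vertex $0$. Cycles are allowed. The vertices are the traits that a cell may carry: $0$ is the \textit{wild type} and the others are \textit{mutant} traits. A cell of trait $v$ divides at rate $\alpha_v\geq 0$ and dies at rate $\beta_v\geq 0$, independently of the other cells, and its growth rate is $\lambda_v:=\alpha_v-\beta_v$. A dividing cell of trait $u$ is replaced by two daughters. Each of them, independently, takes trait $v$ with probability $\mu^{(n)}_{uv}$ for $(u,v)\in E$, and keeps trait $u$ with probability $1-\overline{\mu}^{(n)}_u$, where $\overline{\mu}^{(n)}_u:=\sum_{v}\mu^{(n)}_{uv}\leq 1$. The population starts from one wild-type cell. We write $Z^{(n)}_v(r)$ for the number of cells of trait $v$ at time $r$, and $Z^{(n)}_{tot}:=\sum_v Z^{(n)}_v$.

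Two assumptions are in force throughout. The first is the regime of \textit{power law mutation rates}: each edge carries a label $\ell_{uv}>0$ such that
\begin{equation}
\label{eq:regime}
n^{\ell_{uv}}\mu^{(n)}_{uv}\underset{n\to\infty}{\longrightarrow}\mu_{uv}\in[0,\infty).
\end{equation}
The second is the \textit{non-increasing growth rate condition}, with a supercritical wild type:
\begin{equation}
\label{eq:growth}
\lambda_0>0\quad\text{and}\quad\lambda_v\leq\lambda_0\ \text{ for all } v\in V.
\end{equation}
The population is observed around the times
\[
\mathfrak{t}^{(n)}_t:=t\,\frac{\log(n)}{\lambda_0},\qquad
\eta^{(n)}_t:=\inf\{r\geq 0: Z^{(n)}_0(r)\geq n^t\},\qquad
\sigma^{(n)}_t:=\inf\{r\geq 0: Z^{(n)}_{tot}(r)\geq n^t\},
\]
and $\rho^{(n)}$ stands for either $\eta^{(n)}$ or $\sigma^{(n)}$. The random times model the examination of a tumor of known size and unknown age.

In \cite[Theorem 2.7]{B}, Brouard obtains the first-order asymptotics of all the $Z^{(n)}_v$ on these time scales. This is the main theorem of that paper, and the one we reprove, as Theorem \ref{thm:main} below. The original proof starts with an infinite mono-directional graph. There, neutral and deleterious traits are analyzed separately, and the variance estimates for the latter split into three cases according to the sign of $\lambda_0-2\lambda_v$. For a general graph, the population is then decomposed according to the walk followed by the ancestry of each cell. Cycles produce infinitely many walks, which are grouped into equivalence classes and truncated.

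We work with the finitely many processes $Z^{(n)}_v$ themselves. Four observations shorten the argument.
\begin{itemize}
\item After each trait is rescaled by its own order of magnitude, the matrix of mutation rates converges to a nilpotent matrix. This bounds all the rescaled means at once, on any graph. It replaces the infinite graph, the decomposition along walks and the analysis of cycles.
\item The martingale is taken at the growth rate $\lambda_0$ for every trait. A single variance bound and a single pathwise inequality, \eqref{eq:comparison}, then cover all traits.
\item The emergence of a neutral trait is controlled by first moments alone, and that of a deleterious trait does not have to be studied.
\item The wild type has to be compared with a birth and death process only up to a time of order $\log\log(n)$. Until then the two processes are equal with high probability.
\end{itemize}
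Several ingredients are shared with \cite{B}: the use of martingales and Doob's inequality, the induction from a trait to its successors, and the cut made shortly before a trait first appears. So is the passage to random times through uniformity in a bounded time shift, which \cite{B} adapts from Foo and Leder \cite[Lemma 3]{FL}. Subtracting a martingale in order to compare a Markov chain with a differential equation is the classical method of fluid limits, surveyed by Darling and Norris \cite{DN}.

In \cite{DM}, Durrett and Mayberry study power law mutation rates in a Moran model and identify the exponents of the subpopulation sizes. In \cite{CA18,CA20}, Cheek and Antal describe a branching population around the time of its first mutations, where Luria--Delbr\"uck laws appear. In \cite{NCA}, Nicholson, Cheek and Antal use martingales to obtain the long-time behavior along a chain of traits with fixed mutation rates, including the polynomial corrections caused by equal growth rates.

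In \cite{BL}, Brouard and Leman allow $\lambda_v>\lambda_0$, in a variant of the model where at most one daughter mutates, and find stable laws in the limit. Their main theorem concerns the deterministic time scale after the emergence of a trait. Their analysis is organized around a tree of walks, and combines a truncation of early mutations with couplings, martingales and Fourier transforms. Selective mutations are outside the scope of the present paper, as is the result on exponents stated for them in \cite[Theorem 2.9]{B}.

Section \ref{sec:results} contains the definitions and the statement. Section \ref{sec:proof} contains the proof, which uses only elementary martingale theory and the classical limit theorem for a birth and death process, recalled in \eqref{eq:W}.

\section{Main result and interpretation}
\label{sec:results}

\subsection{Heuristics}

Suppose that a trait $v$ receives mutants at a rate proportional to $e^{\lambda_0 r}$, and discount all sizes by $e^{-\lambda_0 r}$. If $\lambda_v<\lambda_0$, the discounted size relaxes, in a time of order one, to the discounted influx divided by $\lambda_0-\lambda_v$. It forgets how it started. If $\lambda_v=\lambda_0$, the discounted size accumulates the influx, and so gains a factor $\log(n)$ over a time of order $\log(n)$. The accumulation begins only when mutations become likely, because earlier mutations affect the mean but typically do not occur. Iterating these two rules along the graph leads to the following quantities, which are those of \cite{B}.

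\subsection{Notations and definitions}

\begin{definition}[Neutral and deleterious vertices]
We call $v$ \textit{neutral} if $\lambda_v=\lambda_0$ and \textit{deleterious} if $\lambda_v<\lambda_0$. We set $(\iota_v,\Delta_v):=(1,\lambda_0)$ in the first case and $(\iota_v,\Delta_v):=(0,\lambda_0-\lambda_v)$ in the second.
\end{definition}

\begin{definition}[Weight of a walk]
Let $\gamma=(v_0,\dots,v_k)$ be a walk in $(V,E)$ with $v_0=0$. Its \textit{length} is the sum of the labels of its edges. Let $\theta=\theta(\gamma)$ be the number of indices $1\leq i\leq k$ for which $v_i$ is neutral, and let $\tau_1<\dots<\tau_\theta$ be the lengths of the corresponding initial segments $(v_0,\dots,v_i)$. The weight of $\gamma$ at time $t$ is
\[
w_\gamma(t):=I_\gamma(t)\prod_{i=1}^{k}\frac{2\alpha_{v_{i-1}}\mu_{v_{i-1}v_i}}{\Delta_{v_i}},
\qquad
I_\gamma(t):=\int_{\tau_\theta}^{t\vee\tau_\theta}\int_{\tau_{\theta-1}}^{x_\theta}\cdots\int_{\tau_1}^{x_2}dx_1\cdots dx_\theta,
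\]
with $I_\gamma:=1$ when $\theta=0$.
\end{definition}

\begin{definition}[Admissible walks]
Let $t_v$ be the minimal length of a walk from $0$ to $v$, and let $\theta_v$ be the maximum of $\theta(\gamma)$ over the walks of that length from $0$ to $v$. The walks that achieve both values are \textit{admissible}. They repeat no vertex, so they form a finite set $A(v)$. We put $w_v:=\sum_{\gamma\in A(v)}w_\gamma$. In particular $t_0=\theta_0=0$ and $w_0=1$.
\end{definition}

The proof uses the functions $w_v$ only through a recursion over edges. Every edge $(u,v)$ satisfies $t_u+\ell_{uv}\geq t_v$, and we call it \textit{tight} if equality holds. For a tight edge we have $t_u<t_v$, and appending $v$ to a walk of $A(u)$ shows that $\theta_u+\iota_v\leq\theta_v$. If this too is an equality, we call the edge \textit{admissible}. Set
\[
c_{uv}:=2\alpha_u\mu_{uv}\1_{\{(u,v)\text{ is admissible}\}}.
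\]
An initial segment of an admissible walk is admissible, since otherwise one could replace it and improve the whole walk. Hence, for $v\neq 0$, the set $A(v)$ consists exactly of the walks of some $A(u)$ followed by an admissible edge $(u,v)$. This gives
\begin{equation}
\label{eq:recursion}
w_v(t)=
\begin{cases}
\displaystyle\frac{1}{\lambda_0}\int_{t_v}^{t\vee t_v}\sum_u c_{uv}w_u(x)\,dx & \text{if $v\neq0$ is neutral},\\[3mm]
\displaystyle\frac{1}{\lambda_0-\lambda_v}\sum_u c_{uv}w_u(t) & \text{if $v$ is deleterious}.
\end{cases}
\end{equation}
Here and below, $\sum_u$ runs over the $u$ such that $(u,v)\in E$. By induction, $w_v$ is a polynomial on $[t_v,\infty)$. If $v\neq0$ is neutral, $w_v$ is moreover continuous on $[0,\infty)$ and vanishes on $[0,t_v]$.

\subsection{First-order asymptotic results}

Let $\theta_{\max}:=\max_v\theta_v$. Take positive sequences $\varphi_n$ and $\psi_n$ such that
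\[
\varphi_n\to\infty,\qquad h_n:=\frac{\log(n)}{\theta_{\max}\log\log(n)+\varphi_n}\to\infty,\qquad \frac{\psi_n}{\log\log(n)}\to\infty,
\]
and define
\[
d^{(n)}_v(t,s):=
\begin{cases}
1 & \text{if } t<t_v-h_n^{-1},\\
\psi_n\log^{\theta_v-1}(n) & \text{if } t_v-h_n^{-1}\leq t<t_v,\\
n^{t-t_v}\log^{\theta_v}(n)\,e^{\lambda_0 s} & \text{if } t\geq t_v.
\end{cases}
\]
By convention, a mutant subpopulation has size $0$ at negative or infinite times. The processes are constructed on one probability space as in \cite[Section 4]{B}. This construction, and the random variable $W$ that comes with it, are described at the beginning of Section \ref{sec:proof}. The law of $W$ is that of the product of a Bernoulli variable of parameter $\lambda_0/\alpha_0$ and an independent exponential variable of rate $\lambda_0/\alpha_0$.

\begin{theorem}
\label{thm:main}
Assume \eqref{eq:regime} and \eqref{eq:growth}. Let $v\in V\setminus\{0\}$, $T,S>0$ and $0<T_1<T_2$. If $v$ is neutral, put $J:=[0,T]$ and $J':=[T_1,T_2]$. If $v$ is deleterious, put $J=J':=[t_v+T_1,t_v+T_2]$. The following convergences hold in probability.
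\begin{itemize}
\item[(i)] \textbf{Deterministic time scale:}
\[
\sup_{t\in J,\ |s|\leq S}\bigg|\frac{Z^{(n)}_v\big(\mathfrak{t}^{(n)}_t+s\big)}{d^{(n)}_v(t,s)}-Ww_v(t)\bigg|\underset{n\to\infty}{\longrightarrow}0.
\]
\item[(ii)] \textbf{Random time scale:} for $\rho^{(n)}=\eta^{(n)}$ and for $\rho^{(n)}=\sigma^{(n)}$,
\[
\sup_{t\in J',\ |s|\leq S}\bigg|\frac{Z^{(n)}_v\big(\rho^{(n)}_t+s\big)}{d^{(n)}_v(t,s)}-\1_{\{W>0\}}w_v(t)\bigg|\underset{n\to\infty}{\longrightarrow}0.
\]
\end{itemize}
\end{theorem}

\begin{remark}
\leavevmode
\begin{itemize}
\item[1.] \textbf{Comparison with the original statement:} These are the four convergences of \cite[Theorem 2.7]{B}. That theorem requires $\sqrt{\log(n)}=o(\psi_n)$, so our condition on $\psi_n$ is weaker. The gain comes from Lemma \ref{lem:emergence}, which bounds a neutral subpopulation at time $\mathfrak{t}^{(n)}_{t_v}$ by a quantity of order $\log\log(n)\log^{\theta_v-1}(n)$. This is the order conjectured in \cite[Remark 2.8, point 6]{B}. We claim only the upper bound.
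\item[2.] \textbf{Role of the construction:} The construction enters only through Lemma \ref{lem:coupling}. Under any other construction each rescaled process has the same law, so the convergences hold in distribution.
\end{itemize}
\end{remark}

\section{First-order asymptotics of the mutant subpopulations on a general finite graph (Theorem \ref{thm:main})}
\label{sec:proof}

Call a cell \textit{primary} if neither it nor any of its ancestors has mutated. Let $p_n:=1-(1-\overline{\mu}^{(n)}_0)^2$ be the probability that a wild-type division involves a mutation. Let $Q^b$ and $Q^d$ be independent Poisson point measures on $[0,\infty)^2$ with Lebesgue intensity, the same for every $n$. When there are $z$ primary cells just before time $r$, an atom $(r,x)$ of $Q^b$ triggers a primary division without mutation if $x\leq\alpha_0(1-p_n)z$, and an atom $(r,x)$ of $Q^d$ triggers a primary death if $x\leq\beta_0z$. The primary divisions with a mutation, whose total rate is $\alpha_0p_nz$, and all the events of the other cells, are driven by further independent Poisson measures. In \cite{B} these are indexed by walks. Any choice that produces the rates of Section \ref{sec:intro} will do here.

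Let $B$ be the birth and death process started from $1$ and driven by $Q^b$ and $Q^d$ with the thresholds $\alpha_0B(r-)$ and $\beta_0B(r-)$. It is classical, see \cite[Theorem 1]{D}, that $\E[B(r)]=e^{\lambda_0r}$, that the limit
\begin{equation}
\label{eq:W}
W:=\lim_{r\to\infty}e^{-\lambda_0r}B(r)
\end{equation}
exists almost surely and has the law given above, and that $\{W=0\}$ is almost surely the event that $B$ dies out.

Changing the unit of time so as to divide all rates by $\lambda_0$ leaves $W$ and the weights unchanged, and replaces $s$ by $\lambda_0s$. We may therefore assume that $\lambda_0=1$. We set
\[
L:=\log(n)\quad\text{and}\quad\eps:=\frac{\log(L)}{L},\qquad\text{so that}\qquad\mathfrak{t}^{(n)}_t=tL\quad\text{and}\quad n^{\eps}=L.
\]
From now on $n$ is large, and the superscript $(n)$ is mostly omitted. The horizon $T$ is arbitrary, subject to $T>\max_vt_v$. Constants $C$ may depend on $T$ and on the model, but not on $n$. We write $\|f\|_I:=\sup_I|f|$, and $Y_n=\OP(y_n)$ when $(Y_n/y_n)$ is tight. Limits of random quantities are in probability, as $n\to\infty$.

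\subsection{The wild-type subpopulation at early times}

\begin{lemma}
\label{lem:coupling}
With probability tending to $1$, no mutation occurs during $[0,\log(L)]$ and $Z_0=B$ on this interval.
\end{lemma}

\begin{proof}
The first failure is caused either by an atom of $Q^b$ that lies between the two birth thresholds, or by a division with a mutation. Until the first failure, each of these occurs at rate $\alpha_0p_nB$. The probability of a failure is thus at most $2\alpha_0p_n\int_0^{\log(L)}e^r\,dr\leq4\alpha_0\overline{\mu}^{(n)}_0L$, which tends to $0$ by \eqref{eq:regime}.
\end{proof}

\subsection{The subpopulations on the deterministic time scale (Theorem \ref{thm:main} (i))}

\subsubsection{The rescaled system}

For every $v\in V$, including $v=0$, define the rescaled size and the rescaled influx by
\[
X_v(t):=\frac{Z_v(tL)}{n^{t-t_v}L^{\theta_v}},\qquad
F_v(t):=\sum_uc^{(n)}_{uv}X_u(t),\qquad\text{where}\quad
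c^{(n)}_{uv}:=2\alpha_u\mu^{(n)}_{uv}\,n^{t_v-t_u}L^{\theta_u+\iota_v-\theta_v}.
\]
By \eqref{eq:regime} and the definitions of tight and admissible edges,
\begin{equation}
\label{eq:c}
c^{(n)}_{uv}\to c_{uv}\ \text{ for every edge},\qquad Lc^{(n)}_{uv}\to0\ \text{ for every edge that is not tight}.
\end{equation}
Define also
\[
g_v:=L^{1-\iota_v},\qquad k_v:=L\big(1-\lambda_v+2\alpha_v\overline{\mu}^{(n)}_v\big)\geq0.
\]
Let $K$ be the maximum of $T$ and of the numbers $1/(1-\lambda_v)$ for deleterious $v$. For every $v$, neutral or deleterious, we have
\begin{equation}
\label{eq:gk}
\frac{1}{g_v}\to\iota_v,\qquad\frac{k_v}{g_v}\to1-\lambda_v,\qquad g_v\int_0^Te^{-k_vx}\,dx\leq K.
\end{equation}
Finally, \eqref{eq:recursion} yields
\begin{equation}
\label{eq:ode}
\iota_vw_v'+(1-\lambda_v)w_v=\sum_uc_{uv}w_u\quad\text{on }(t_v,\infty).
\end{equation}
This also holds for $v=0$, where both sides vanish. The next lemma is the stochastic counterpart of \eqref{eq:ode}. Martingales refer to the filtration $(\mathcal{F}_t)$ generated by $(X_v)_{v\in V}$.

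\begin{lemma}
\label{lem:equation}
For every $v\in V$ there is a square-integrable martingale $M_v$, started from $0$, such that
\begin{equation}
\label{eq:sde}
X_v(t)=\1_{\{v=0\}}+\int_0^t\big(g_vF_v-k_vX_v\big)(x)\,dx+M_v(t)
\end{equation}
and $d\langle M_v\rangle_t\leq CLn^{t_v-t}\big(X_v(t)+F_v(t)\big)\,dt$.
\end{lemma}

\begin{proof}
Daughters of trait $v$ are born to mothers of other traits at the mean rate $\Phi_v:=\sum_u2\alpha_u\mu^{(n)}_{uv}Z_u$, which satisfies
\begin{equation}
\label{eq:influx}
\Phi_v(tL)=n^{t-t_v}L^{\theta_v-\iota_v}F_v(t).
\end{equation}
A division of a cell of trait $u\neq v$ increases $Z_v$ by at most $2$. An event of a cell of trait $v$ changes $Z_v$ by at most $1$, and the mean change at a division is $1-2\overline{\mu}^{(n)}_v$. By Dynkin's formula, $Z_v$ therefore has drift $(\lambda_v-2\alpha_v\overline{\mu}^{(n)}_v)Z_v+\Phi_v$, and the predictable quadratic variation of its martingale part grows at rate at most $(\alpha_v+\beta_v)Z_v+2\Phi_v$. All these quantities are square integrable on bounded time intervals, because $Z_{tot}$ is dominated by a Yule process. It remains to speed up time by $L$, multiply by $n^{t_v-t}L^{-\theta_v}$, and use the product rule together with \eqref{eq:influx}.
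\end{proof}

\begin{lemma}
\label{lem:bounds}
For every $v\in V$ and $0\leq a\leq b\leq T$, the following bounds hold.
\begin{itemize}
\item[(a)] $\E[X_v(t)]+\E[F_v(t)]\leq C$ for all $t\in[0,T]$.
\item[(b)] $\E\big[\|M_v-M_v(a)\|_{[a,T]}^2\big]\leq Cn^{t_v-a}$.
\item[(c)] For every $G\in\mathcal{F}_a$ and $y>0$,
\[
y\,\mP\big(G\cap\{\|X_v\|_{[a,b]}>y\}\big)\leq\E[\1_GX_v(a)]+Cg_v(b-a).
\]
In particular, $\|X_v\|_{[0,T]}=\OP(g_v)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $m_v:=\sup_{t\leq T}\E[X_v(t)]$, which is finite for each $n$. Taking expectations in \eqref{eq:sde}, solving the resulting linear equation and using \eqref{eq:gk}, we get
\[
\E[X_v(t)]=\1_{\{v=0\}}e^{-k_vt}+g_v\int_0^te^{-k_v(t-x)}\E[F_v(x)]\,dx\leq1+K\sum_uc^{(n)}_{uv}m_u.
\]
Since $c_{uv}=0$ unless $t_u<t_v$, we can fix $R\geq1$ such that $K\sum_uc_{uv}R^{t_u-t_v}<1/2$ for every $v$. By \eqref{eq:c}, the same inequalities hold with $c^{(n)}_{uv}$ for large $n$. Then $m:=\max_vR^{-t_v}m_v$ satisfies $m\leq1+m/2$, so $m\leq2$. The bound on $\E[F_v(t)]$ follows, as the $c^{(n)}_{uv}$ are bounded.

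(b) By Doob's inequality, Lemma \ref{lem:equation} and (a), the left-hand side is at most $C\int_a^TLn^{t_v-t}\,dt\leq Cn^{t_v-a}$.

(c) Let $\tau:=b\wedge\inf\{t\geq a:X_v(t)\geq y\}$. The left-hand side is at most $\E[\1_GX_v(\tau)]$. Apply optional stopping to \eqref{eq:sde} between $a$ and $\tau$, drop the nonpositive term $-k_vX_v$, and use (a).
\end{proof}

\subsubsection{Emergence of a neutral trait}

\begin{lemma}
\label{lem:emergence}
Let $v\neq0$ be neutral. With probability tending to $1$, $X_v$ vanishes on $[0,t_v-\theta_v\eps]$. Moreover, $\|X_v\|_{[0,t_v+\eps]}=\OP(\eps)$.
\end{lemma}

\begin{proof}
Let $a:=t_v-\theta_v\eps$ and $G:=\{X_v=0\text{ on }[0,a]\}$. The probability of $G^c$ is at most the expected number of mutations to $v$ up to time $aL$. By \eqref{eq:influx} and Lemma \ref{lem:bounds} (a),
\[
\mP(G^c)\leq\int_0^aL\,\E[\Phi_v(tL)]\,dt\leq Cn^{a-t_v}L^{\theta_v-1}=\frac{C}{L}.
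\]
Since $g_v=1$ and $X_v(a)=0$ on $G$, Lemma \ref{lem:bounds} (c) then gives, for all $y>0$,
\[
\mP\big(\|X_v\|_{[0,t_v+\eps]}>y\eps\big)\leq\frac{C}{L}+\frac{C(\theta_v+1)}{y}.\qedhere
\]
\end{proof}

\subsubsection{Uniform convergence}

\begin{proposition}
\label{prop:main}
For every $v\in V$ and $0<\delta<T-t_v$, we have $\|X_v-Ww_v\|_{[t_v+\delta,T]}\to0$. If $v\neq0$ is neutral, then $\|X_v-Ww_v\|_{[0,T]}\to0$.
\end{proposition}

\begin{proof}
We go through the vertices by increasing value of $t_v$. Fix $v$, and assume the result for all $u$ with $t_u<t_v$. For $v=0$ nothing is assumed.

\textbf{Step 1: the influx.} If $(u,v)$ is tight, the induction hypothesis with $\delta=\ell_{uv}$ shows that $c^{(n)}_{uv}X_u\to c_{uv}Ww_u$ uniformly on $[t_v,T]$. If $(u,v)$ is not tight, then $c_{uv}=0$, and $c^{(n)}_{uv}\|X_u\|_{[0,T]}\to0$ by \eqref{eq:c} and Lemma \ref{lem:bounds} (c). Hence
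\begin{equation}
\label{eq:F}
\Big\|F_v-W\sum_uc_{uv}w_u\Big\|_{[t_v,T]}\to0.
\end{equation}

\textbf{Step 2: the comparison.} Let $a:=t_v+\eps$. On $[a,T]$, put
\[
N:=M_v-M_v(a),\qquad D:=X_v-Ww_v-N.
\]
Lemma \ref{lem:bounds} (b) gives $\E[\|N\|_{[a,T]}^2]\leq C/L$, so $\|N\|_{[a,T]}\to0$. By \eqref{eq:sde}, the paths of $D$ are absolutely continuous, and almost everywhere
\[
D'=-k_vD+g_vH,\qquad\text{where}\quad H:=F_v-\frac{k_v}{g_v}\,(Ww_v+N)-\frac{1}{g_v}\,Ww_v'.
\]
By \eqref{eq:F} and \eqref{eq:gk}, $H$ differs from $W\big(\sum_uc_{uv}w_u-(1-\lambda_v)w_v-\iota_vw_v'\big)$ by a term that tends to $0$ uniformly on $[a,T]$. This expression is zero by \eqref{eq:ode}, so $\|H\|_{[a,T]}\to0$. Solving the equation for $D$ and using the last bound in \eqref{eq:gk}, we obtain for all $t\in[a,T]$
\begin{equation}
\label{eq:comparison}
|X_v(t)-Ww_v(t)|\leq e^{-k_v(t-a)}\,|X_v(a)-Ww_v(a)|+K\|H\|_{[a,T]}+\|N\|_{[a,T]}.
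\end{equation}

\textbf{Step 3: the initial error.} Only the first term on the right of \eqref{eq:comparison} remains to be controlled.
\begin{itemize}
\item If $v=0$, then $X_0(a)=e^{-\log(L)}Z_0(\log(L))\to W=Ww_0(a)$, by Lemma \ref{lem:coupling} and \eqref{eq:W}.
\item If $v\neq0$ is neutral, then $\|X_v\|_{[0,a]}\to0$ by Lemma \ref{lem:emergence}, and $\|w_v\|_{[0,a]}\to0$ by \eqref{eq:recursion}. So the initial error tends to $0$, and the convergence extends to $[0,T]$.
\item If $v$ is deleterious, then $|X_v(a)-Ww_v(a)|=\OP(1)$ by Lemma \ref{lem:bounds} (a). For $t\geq t_v+\delta$, it is multiplied by at most $e^{-(1-\lambda_v)(\delta-\eps)L}$, which tends to $0$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Let $t\in J$ and $|s|\leq S$. If $t\geq t_v$, then
\[
\frac{Z_v(tL+s)}{d_v(t,s)}=X_v\Big(t+\frac{s}{L}\Big).
\]
Apply Proposition \ref{prop:main} with a horizon larger than $\max J+1$, and with $\delta=T_1/2$ if $v$ is deleterious. As $w_v$ is uniformly continuous on the interval concerned, the ratio converges to $Ww_v(t)$ uniformly in these $(t,s)$.

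The case $t<t_v$ occurs only for neutral $v$, and then $w_v(t)=0$. Take $n$ so large that $\varphi_n\geq S$ and $\log(L)\geq S$. If $t<t_v-h_n^{-1}$, then $t+s/L\leq t_v-\theta_v\eps$. By Lemma \ref{lem:emergence}, with probability tending to $1$ we have $Z_v(tL+s)=0$ for all such $(t,s)$. If $t_v-h_n^{-1}\leq t<t_v$, then $t+s/L\leq t_v+\eps$, and the same lemma gives
\[
\frac{Z_v(tL+s)}{\psi_nL^{\theta_v-1}}\leq\frac{e^SL}{\psi_n}\,\|X_v\|_{[0,t_v+\eps]}=\OP\Big(\frac{\log(L)}{\psi_n}\Big)\to0.\qedhere
\]
\end{proof}

\subsection{The subpopulations on the random time scale (Theorem \ref{thm:main} (ii))}

\begin{lemma}
\label{lem:hitting}
Let $0<a<b$ and $\xi(t):=\rho_t-tL$. On $\{W>0\}$, we have $\|\xi+\log(W)\|_{[a,b]}\to0$.
\end{lemma}

\begin{proof}
Let $Y$ be $Z_0$ or $Z_{tot}$, according to the choice of $\rho$, and take $T>b$. By Lemma \ref{lem:bounds} (c), and because $t_v>0$ for $v\neq0$,
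\[
\sup_{t\leq T}\big|n^{-t}Y(tL)-X_0(t)\big|\leq\sum_{v\neq0}n^{-t_v}L^{\theta_v}\|X_v\|_{[0,T]}\to0.
\]
We also know that $\|X_0\|_{[0,T]}=\OP(1)$, and that $\|X_0-W\|_{[a/2,T]}\to0$ by Proposition \ref{prop:main}. Fix $\delta>0$. On $\{W>0\}$, outside an event of vanishing probability, it follows that
\[
Y(r)<n^a\ \text{ for } r\in[0,aL/2],\qquad We^{r-\delta}<Y(r)<We^{r+\delta}\ \text{ for } r\in[aL/2,TL],
\]
and that the times $r_\pm(t):=tL-\log(W)\pm\delta$ belong to $[aL/2,TL]$ for all $t\in[a,b]$. Then $Y<n^t$ on $[0,r_-(t)]$ and $Y(r_+(t))>n^t$. Therefore $r_-(t)\leq\rho_t\leq r_+(t)$ for all $t\in[a,b]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
On $\{W=0\}$ the process $B$ dies out, so $\mP(W=0,\ B(\log(L))>0)\to0$. By Lemma \ref{lem:coupling}, on $\{W=0\}$ and outside an event of vanishing probability, the whole population dies out without ever producing a mutant. The supremum in (ii) is then $0$.

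On $\{W>0\}$, Lemma \ref{lem:hitting} shows that $\|\xi\|_{J'}\to|\log(W)|<\infty$. Hence $\limsup_n\mP(W>0,\ \|\xi\|_{J'}>S')$ tends to $0$ as $S'\to\infty$. Apply (i) on an interval containing $J'$, with $S+S'$ in place of $S$, and let $S'\to\infty$. Since $\rho_t+s=tL+s+\xi(t)$, we find that on $\{W>0\}$
\[
\sup_{t\in J',\ |s|\leq S}\bigg|\frac{Z_v(\rho_t+s)}{d_v(t,s+\xi(t))}-Ww_v(t)\bigg|\to0.
\]
It remains to multiply by $d_v(t,s+\xi(t))/d_v(t,s)$. For $t\geq t_v$ this factor is $e^{\xi(t)}$, which converges uniformly to $1/W$. For $t<t_v$ the factor is $1$, the vertex $v$ is neutral, and $w_v(t)=0$. In both cases the limit is $w_v(t)$, uniformly in $(t,s)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{B}
V.~Brouard.
\newblock Genetic composition of supercritical branching populations under power law mutation rates.
\newblock arXiv:2309.12055, 2023.

\bibitem{BL}
V.~Brouard and H.~Leman.
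\newblock Limiting sizes of supercritical branching populations in the power law mutation regime on a general finite trait space.
\newblock arXiv:2612.33669, 2026.

\bibitem{CA18}
D.~Cheek and T.~Antal.
\newblock Mutation frequencies in a birth--death branching process.
\newblock \textit{Ann. Appl. Probab.}, 28(6):3922--3947, 2018.

\bibitem{CA20}
D.~Cheek and T.~Antal.
\newblock Genetic composition of an exponentially growing cell population.
\newblock \textit{Stochastic Process. Appl.}, 130(11):6580--6624, 2020.

\bibitem{DN}
R.~W.~R. Darling and J.~R. Norris.
\newblock Differential equation approximations for Markov chains.
\newblock \textit{Probab. Surv.}, 5:37--79, 2008.

\bibitem{D}
R.~Durrett.
\newblock \textit{Branching Process Models of Cancer}.
\newblock Springer, 2015.

\bibitem{DM}
R.~Durrett and J.~Mayberry.
\newblock Traveling waves of selective sweeps.
\newblock \textit{Ann. Appl. Probab.}, 21(2):699--744, 2011.

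\bibitem{FL}
J.~Foo and K.~Leder.
\newblock Dynamics of cancer recurrence.
\newblock \textit{Ann. Appl. Probab.}, 23(4):1437--1468, 2013.

\bibitem{NCA}
M.~D. Nicholson, D.~Cheek and T.~Antal.
\newblock Sequential mutations in exponentially growing populations.
\newblock \textit{PLoS Comput. Biol.}, 19(7):e1011289, 2023.

\end{thebibliography}

\end{document}
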